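# A finite spin foam theory that solves the Lorentzian Hamiltonian constraint with a cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gambini and Pullin obtained a spin foam theory with infinitely many degrees of freedom by discarding one of the moves of $BF$ theory. Its amplitudes involve a cutoff, and its states solve Thiemann's Euclidean constraint with zero cosmological constant. We construct a theory of the same kind for Thiemann's full Lorentzian constraint, with any real Immirzi parameter and with $\Lambda\neq0$. It is defined by one local move, whose amplitude solves a quadratic matrix equation. It lives on spin networks whose vertices, of any valence $n\ge4$, carry three large spins and further spins with a fixed half-odd sum. For small $\Lambda$ the evolution operator is an orthogonal projector, no cutoff is needed, and the states are normalizable and have strictly positive volume. At valence four the allowed range of $\Lambda$ does not shrink as the large spins grow. For finite sets of spins the move exists for all but finitely many $\Lambda$. The wavefunction on networks without extraordinary edges can be prescribed freely, so a cosmological constant does not remove the solutions suspected of being spurious.

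## I. Introduction

The dynamics of loop quantum gravity has been approached from two sides. The canonical approach provides a well defined Hamiltonian constraint, whose solutions are hard to find. The spin foam approach provides transition amplitudes, which are hard to relate to that constraint.

On the canonical side, Thiemann's operator [1] acts by attaching small arcs, or extraordinary edges, near the vertices of a spin network. The Euclidean part attaches one arc, and the additional Lorentzian term attaches two. For $\Lambda=0$ every state without arcs is a solution, and the remaining solutions obey linear equations [2] whose coefficients involve the volume operator [3]. These coefficients are the main obstacle. The Lorentzian matrix elements have been reduced to those of the volume at trivalent vertices [4]. Thiemann and Varadarajan [5] constructed solutions with gauge group $U(1)^3$, noting that the volume operator prevents comparable estimates for $SU(2)$. Series solutions of a symmetric Euclidean operator were proposed in [6], without a claim of convergence, and Chern–Simons states were studied for the Euclidean theory in [7]. A cosmological constant makes matters harder, since it adds a term that attaches no arc. A state without arcs is then a solution only if its volume vanishes.

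On the covariant side, Reisenberger and Rovelli [8] expanded the exponential of the constraint in spin foams, but did not compute the projector. Gambini and Pullin [9] went in the opposite direction. They kept only the $BF$ moves that insert and remove a triangle, so that each network reduces to a "skeleton". The resulting evolution operators are projectors, up to a cutoff on the spins, and the invariant states solve the Euclidean constraint because its small loops are flat. Later, one-vertex amplitudes were shown to solve the Euclidean constraint [10], while the attempt to sum such foams into a projector met serious obstacles [11]. Flatness of the small loops does not cancel the cosmological term, and it gives no control over the Lorentzian one.

Here we keep the architecture of [9] and replace its $6j$ symbol by an amplitude determined by the constraint itself. We obtain a projector whose range solves the Lorentzian constraint with $\Lambda\ne0$. We know of no earlier spin foam theory with this property, nor of earlier normalizable solutions of this constraint supported entirely on states of positive volume. The volume operator is handled by uniform estimates at vertices with three large spins.

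Let us first recall the operator. At a vertex $v$, let $\vec J_p$ be the angular momentum of the edge $p$, and let $\epsilon_{pqr}$ be the sign of the determinant of three tangents. Let $h_p$ be the holonomy along an initial segment of $p$, and $\alpha_{pq}$ the loop formed by two segments and an arc. For any operator write $O^{(p)}=h_pOh_p^{-1}$. The volume is
$$V=|Q|^{1/2},\qquad Q=\sum_{p<q<r}\epsilon_{pqr}\,\vec J_p\cdot(\vec J_q\times\vec J_r),\tag{1}$$
and the constraint, in Thiemann's non-symmetric ordering [1,4], is
$$H_v=\Lambda V+A+bT,\qquad A=\sum_{p,q,r}\epsilon_{pqr}\,{\rm tr}\big(h_{\alpha_{pq}}V^{(r)}\big),\qquad K=[A,V],\tag{2}$$
$$T=\sum_{p,q,r}\epsilon_{pqr}\,{\rm tr}\big[(K^{(p)}-K)(K^{(q)}-K)(V^{(r)}-V)\big].\tag{3}$$
We have divided by the coefficient of the Euclidean part $A$ and absorbed all constants into $\Lambda$ and $b$. Thus $\Lambda$ is proportional to the cosmological constant in Planck units; it is not the cutoff denoted by that letter in [9]. The number $b$ depends on the signature and the Immirzi parameter, and is arbitrary in what follows. Each new arc has spin $1/2$ and lies inside all earlier ones. Its endpoints are planar, so the constraint does not act there. A solution is a diffeomorphism invariant linear functional $\psi$ with $\psi(H_vs)=0$ for every spin network $s$ and every vertex $v$.

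We now describe the networks on which the theory lives. Take a vertex of valence $n\geq4$ with three *heavy* edges $1,2,3$, labelled so that $\epsilon_{123}=1$. The other edges are *light*, and their tangents are combinations of the heavy tangents with strictly negative coefficients. Hence $\epsilon_{12i}=\epsilon_{23i}=\epsilon_{31i}=-1$ for every light edge $i$. For $n=4$ this is the usual vertex dual to a tetrahedron.

The light spins are fixed, and their sum is half-odd, that is, it belongs to $\{1/2,3/2,\dots\}$. Put $j=j_1+j_2+j_3$, which is then also half-odd, and $a_p=j-2j_p$. For a fixed $0<\kappa\le1/2$, we call the heavy spins *admissible* if
$$\min_p a_p\ \ge\ \kappa\max_pa_p,\qquad j\ge j_0,\tag{4}$$
where $j_0$ is a large constant chosen below.

An arc between two heavy edges changes each of their spins next to the vertex by $\pm1/2$. This gives twelve *neighbors* of a triple of heavy spins. Let $\mathcal G$ be any set of admissible triples in which every element has a neighbor in $\mathcal G$. Raising the two smaller spins increases the smallest $a_p$ by one and preserves (4). So $\mathcal G$ may be the set of all admissible triples, and every admissible triple also lies in a set $\mathcal G$ with two elements.

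A *skeleton* is a spin network without loops or multiple edges whose vertices are of this kind, with heavy spins in $\mathcal G$. Mixing finitely many kinds of vertices changes nothing below. Skeletons are plentiful: take any simple four-valent graph with a perfect matching, and let the matching consist of the light edges. We assume for brevity that the colored skeleton has no symmetries; otherwise one averages over them at the end.

A network is *allowed* if it is obtained from a skeleton by successively attaching arcs between heavy edges, with the spins next to each vertex remaining in $\mathcal G$ at every step. Any two such arcs at a vertex share an edge, so their order is diffeomorphism invariant. The allowed configurations at $v$ therefore form a tree, in which one passes to the parent by removing the innermost arc. With their intertwiners they span a Hilbert space $\mathcal H_v$. For a given colored graph underlying the skeleton, $\bigotimes_v\mathcal H_v$ is a subspace of the diffeomorphism invariant Hilbert space.

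Our states will vanish on all networks that are not allowed. For such states only the matrix elements of (2) between allowed networks matter. Indeed, suppose that $H_vs$ has a component on an allowed network. Terms in which a segment acquires spin zero leave a kink at the end of an arc, and allowed networks have no kinks. So $s$ is obtained from that network by removing at most two innermost arcs. Since there are no multiple edges, each arc belongs to only one vertex, and $s$ is allowed. From now on $V$, $A$ and $T$ denote these restricted operators on $\mathcal H_v$, except when we compute them.

The theory is defined by a single move. If $s$ is allowed, $\iota$ is its intertwiner at $v$, and $s^-$ is $s$ with the innermost arc at $v$ removed, we require
$$\psi(s,\iota)=\psi(s^-,Z\iota).\tag{5}$$
Here $Z$ is a finite matrix that depends only on the spins next to $v$ and on which of the twelve arcs is removed. We also regard $Z$ as an operator on $\mathcal H_v$ that lowers the number of arcs by one. A state obeying (5) is determined by its values on skeletons, and these values are arbitrary.

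Since $A$ attaches one arc and $T$ attaches two, such a state satisfies $\psi(H_vs)=\psi\big((\Lambda V+ZA+bZ^2T)s\big)$. It therefore solves the constraint whenever
$$\Lambda V+ZA+bZ^2T=0.\tag{6}$$
For $\Lambda=b=0$ this reads $ZA=0$. On trivalent networks that equation is solved by setting the holonomy of the small triangle to one, which is the move of [9]. Our result is that (6) can be solved with all three terms present.

**Theorem.** *Fix $b$, $n$, $\kappa$ and the light spins, and let $j_0$ be large enough.*

*(a) Suppose that $\mathcal G$ is finite, or that $n=4$ and $j_4\ge3/2$. Then there are $c,\Lambda_0>0$ such that, for $|\Lambda|<\Lambda_0$, equation (6) has a solution with $\|Z\|\le2c|\Lambda|<1$. In the second case $c$ and $\Lambda_0$ do not depend on $\mathcal G$. Every square summable wavefunction on the skeletons of a given graph extends to a normalizable solution of the constraint. These solutions form the range of an orthogonal projector $P$, defined without a cutoff, which satisfies $PH_v=0$.*

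*(b) If $\mathcal G$ is finite, (6) has a solution for all but finitely many $\Lambda$. Every wavefunction on skeletons then extends to a solution of the constraint.*

*In both cases the volume of each skeleton vertex is strictly positive on the whole support of the solutions.*

The proof rests on two estimates, which we establish afterwards. There are $j_0$ and $C$, depending only on $n$, $\kappa$ and the light spins, such that for all admissible spins
$$j/C\le V\le Cj,\qquad \|A_\mu\iota\|\ge (j/C)\|\iota\|.\tag{7}$$
Here $A_\mu$ is the component of $A$ leading to any one of the twelve neighbors. Moreover, if $n=4$ and $j_4\ge3/2$, the part of $T$ that attaches both arcs to heavy edges satisfies
$$\|T\|\le Cj.\tag{8}$$
Naive power counting in (3) gives $j^5$, so (8) depends on cancellations.

The first inequality in (7) is the assertion about the volume. By the second, $A$ is injective on each intertwiner space and has the left inverse $A^+=(A^\dagger A)^{-1}A^\dagger$, of norm at most $C/j$. Let $c$ be a common bound for $\|VA^+\|$ and $\|TA^+\|$. These operators split into blocks labelled by the nodes of the tree, so their norms are suprema over $\mathcal G$. Thus $c$ is finite if $\mathcal G$ is finite. In the second case of (a), one may take $c=C^2$.

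Let $Y$ be any operator of the same form as $Z$ with $YA=0$; the theorem uses $Y=0$. Consider
$$Z=Y-\Lambda VA^+-bZ^2TA^+.\tag{9}$$
Multiplying on the right by $A$ gives (6). Put $\varepsilon=\|Y\|+c|\Lambda|$, and assume $2\varepsilon<1$ and $4c|b|\varepsilon<1$. The right side of (9) maps the ball $\|Z\|\le2\varepsilon$ into itself, because $\varepsilon+4c|b|\varepsilon^2\le2\varepsilon$. Its Lipschitz constant there is at most $4c|b|\varepsilon<1$. It also preserves the local form of $Z$, so it has a unique fixed point of that form in the ball. The same device is used for quasi-birth-and-death processes [12].

Iterating (9) expresses $Z$ as a sum over binary trees. There are at most $4^k$ terms containing $k$ factors of $T$, each of norm at most $(c|b|)^k\varepsilon^{k+1}$. Our vertex amplitude is therefore an absolutely convergent sum over foams whose elementary vertices are $V$, $T$, $A^+$ and $Y$. Taking $Y\ne0$ gives further theories, which are nontrivial even at $\Lambda=0$.

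To construct the evolution operator, let $\pi_0$ project $\mathcal H_v$ on the configurations without arcs, and define
$$E=\pi_0\sum_{k\ge0}Z^k,\qquad \Omega=EE^\dagger=\sum_{k\geq0}\pi_0Z^kZ^{\dagger k}\pi_0,\qquad P=E^\dagger\Omega^{-1}E.\tag{10}$$
On the range of $\pi_0$ we have $1\le\Omega\le(1-4\varepsilon^2)^{-1}$, so $P=P^\dagger=P^2$. On a configuration with $k$ arcs,
$$EH_v=\pi_0Z^k(\Lambda V+ZA+bZ^2T)=0,$$
and hence $PH_v=0$. For a whole graph we take tensor products over the vertices. We set $P=0$ between networks with different underlying colored graphs, and on networks that are not allowed.

The amplitude $P(s,s')$ is that of the foam which removes the arcs of $s'$ one at a time and then attaches those of $s$. The convergent matrix $\Omega$ takes the place of the cutoff dependent factor in [9]. The composition law $\sum_{s'}P(s,s')P(s',s'')=P(s,s'')$ holds with the sum running over all networks, and it converges absolutely by the Cauchy–Schwarz inequality.

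The range of $P$ consists of the vectors $\Psi=E^\dagger\varphi$, where $\varphi$ is a skeleton state. The functional $\psi(s)=\langle\Psi,s\rangle$ obeys (5) and agrees with $\varphi$ on skeletons. If the skeleton has $\nu$ vertices, then
$$\|\Psi-\varphi\|^2\le\big[(1-4\varepsilon^2)^{-\nu}-1\big]\|\varphi\|^2.\tag{11}$$
This proves (a).

For (b), note that when $\mathcal G$ is finite, (6) is a finite system of polynomial equations in $\Lambda$ and the entries of $Z$. By Chevalley's theorem [13], the projection of a complex algebraic set on a coordinate line is finite or has finite complement. The projection on the $\Lambda$ line contains a disc by (a), so it has finite complement. For each such $\Lambda$, the operator $E$ is a finite sum on every network and satisfies $E^2=E$ and $EH_v=0$. It supplies the required extension, although we no longer claim normalizability.

It remains to prove (7) and (8). We begin by rewriting the operators in terms of spins alone. Since $h_p\vec J_ph_p^{-1}=\vec J_p+\vec\sigma/2$, the operator $O^{(p)}$ is obtained from $O$ by replacing $\vec J_p$ with $\vec J_p+\vec s$, where $\vec s$ is an auxiliary spin $1/2$. We say that $s$ is *attached* to $p$. A trace over the matrix indices is twice the expectation value in the singlet $|0\rangle_s$ formed by $s$ and an inert partner.

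An arc is described in the same way. Write $h_{\alpha_{pq}}=h_ph_{\rm arc}h_q^{-1}$. For a $2\times2$ matrix $G$ of functions independent of the arc, Schur orthogonality shows that $G\mapsto\sqrt2\,{\rm tr}(h_{\alpha_{pq}}G)$ is an isometry. It identifies the two indices of $G$ with two spins $1/2$, called $\bar t$ and $t$, which are attached to $p$ and $q$ in the new network. Using $h-h^{-1}=2h-{\rm tr}\,h$, the part of $A$ belonging to the pair $p,q$ becomes
$$A_{pq}=2\big(M-\tfrac12{\rm tr}\,M\big)|0\rangle_t,\qquad M=\sum_r\epsilon_{pqr}V^{(r)}.\tag{12}$$
In $V^{(r)}$ the attached spin is $t$, and $|0\rangle_t$ is the singlet of $t$ and $\bar t$. The four components $A_\mu$ of $A_{pq}$ are selected by the Casimirs of $\vec J_p+\vec{\bar t}$ and $\vec J_q+\vec t$.

Every operator now acts on a space
$$\mathcal I={\rm Inv}(j_1\otimes j_2\otimes j_3\otimes\mathcal Y),$$
where $\mathcal Y$ is the tensor product of a bounded number of *small* spins, namely the light and the auxiliary ones. Put $\vec L=\vec J_1+\vec J_2+\vec J_3$. By a *polynomial* we mean a rotation invariant polynomial in $\vec J_1/j$, $\vec J_2/j$, $\vec L$ and the small spins, with bounded degree and bounded coefficients. Polynomials are uniformly bounded on $\mathcal I$. Indeed, the spin of $\vec L$ is bounded there, and each factor changes it by at most one.

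Let $\vec w_1,\vec w_2,\vec w_3$ be the sides of a triangle in the $xy$ plane, with lengths $j_p$, with sum zero, and with $\vec w_1\times\vec w_2=D\hat z$, $D>0$. By (4), its angles stay away from $0$ and $\pi$, and $D$ is comparable to $j^2$. Put $\vec N=\vec J_1\times\vec J_2/D$.

Eliminate $\vec J_3$ from (1). One has $\vec J_1\cdot(\vec J_2\times\vec J_3)=(\vec J_1\times\vec J_2)\cdot\vec L$. Also, $\vec J_2\times\vec J_3$ and $\vec J_3\times\vec J_1$ differ from $\vec J_1\times\vec J_2$ by terms linear in $\vec J_1,\vec J_2$. Consequently, if $Q'$ is $Q$ with any auxiliary spins attached,
$$Q'/D=\vec N\cdot\big(\vec L+\vec S_{\rm h}-3\vec J_{\rm l}-3\vec S_{\rm l}\big)+j^{-1}(\text{polynomial}).\tag{13}$$
Here $\vec J_{\rm l}$ is the total angular momentum of the light edges, and $\vec S_{\rm h}$, $\vec S_{\rm l}$ are the sums of the spins attached to heavy and to light edges.

For large $j$ the heavy spins act as a rigid frame for the small ones. This picture is familiar from the asymptotics of recoupling coefficients [14]. We need the following form of it. *Any sequence of spins with $j\to\infty$ and with the angles of the triangle bounded away from $0$ and $\pi$ has a subsequence along which $\mathcal I$ can be identified unitarily with $\mathcal Y$ so that, for each small spin $\vec S$,*
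$$\vec N\cdot\vec S\to S^z,\qquad \vec J_p\cdot\vec S/j_p\to\hat w_p\cdot\vec S,\qquad \vec N\cdot\vec L\to-\sum S^z.\tag{14}$$
*Here $\hat w_p$ is the limiting direction of $\vec w_p$, and the sum runs over all small spins.*

To see this, note that a spin $\ell$ of the right parity occurs $2\ell+1$ times in $j_1\otimes j_2\otimes j_3$ once $\ell\le\min a_p$. Hence $\dim\mathcal I=\dim\mathcal Y$. Let $\vec e_1,\vec e_2$ be the linear combinations of $\vec J_1,\vec J_2$ that give $\hat x,\hat y$ when applied to $\vec w_1,\vec w_2$, and let $\vec e_3=\vec N$. Squaring $\vec J_1+\vec J_2=\vec L-\vec J_3$ gives $\vec J_1\cdot\vec J_2=\vec w_1\cdot\vec w_2+O(j)$. So, up to $O(1/j)$, the $\vec e_k$ have commuting components and form an oriented orthonormal frame.

The self-adjoint operators $\vec e_k\cdot\vec S$ on $\mathcal I$ therefore obey the commutation and Casimir relations of the small spins, up to $O(1/j)$. They are bounded matrices of fixed size, so they converge along a subsequence. The limit is a representation with the same Casimirs and dimension as the irreducible representation $\mathcal Y$ of the product of the $su(2)$ algebras, and is thus equivalent to it. This gives the first two limits. The third follows from $\vec L=-\sum\vec S$ on $\mathcal I$.

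We can now prove (7). It suffices to check it along subsequences on which (14) holds, since a failure of the uniform bounds would produce such a subsequence. Put $x=-4J_{\rm l}^z$. The light spins have a half-odd sum, so $|x|\ge2$. By (13) and (14), $V/\sqrt D\to|x|^{1/2}$, which proves the first part.

For $(p,q)=(1,2),(2,3),(3,1)$, the operator $M$ contains the third heavy edge with sign $+$ and each light edge with sign $-$. On the subspace $t^z+\bar t^z=0$, which contains the singlet,
$$M/\sqrt D\to|x+t^z|^{1/2}-(n-3)\,|x-3t^z|^{1/2}.$$
Removing the trace keeps the part odd in $t^z$. Therefore
$$\frac{A_{pq}}{\sqrt D}\to\big[\gamma_1(x)+(n-3)\gamma_3(x)\big]\,2t^z|0\rangle_t,\qquad \gamma_k(x)=\big|x+\tfrac k2\big|^{1/2}-\big|x-\tfrac k2\big|^{1/2}.\tag{15}$$
Both $\gamma_1(x)$ and $\gamma_3(x)$ have the sign of $x$, so the bracket never vanishes.

The projector on the spin $j_p+1/2$ is $(j_p+1+2\vec J_p\cdot\vec{\bar t})/(2j_p+1)$, and it tends to $\frac12+\hat w_p\cdot\vec{\bar t}$. In the limit, each component $A_\mu$ thus projects $\bar t$ along $\pm\hat w_p$ and $t$ along $\pm\hat w_q$. The vector $2t^z|0\rangle_t$ is the triplet with zero $z$ component. Its overlap with these product states has modulus $\cos(\theta/2)/\sqrt2$ or $\sin(\theta/2)/\sqrt2$, where $\theta$ is the angle between $\hat w_p$ and $\hat w_q$. Both are bounded away from zero. This completes the proof of (7).

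We turn to (8), with $n=4$. The condition $j_4\ge3/2$ ensures that no edge drops to spin zero in an intermediate state, so the form of $A$ is the same throughout (3). At a tetrahedral vertex $\sum_r\epsilon_{pqr}=0$ for all $p,q$. We may therefore add to each factor in (3) any operator independent of its index, and write
$$T=\sum_{p,q,r\in\{1,2,4\}}\epsilon_{pqr}\,{\rm tr}\big[(K^{(p)}-K^{(3)})(K^{(q)}-K^{(3)})(V^{(r)}-V^{(3)})\big].\tag{16}$$
Only the arcs between heavy edges are to be kept in $K$. Each term has one index equal to $4$ and two indices in $\{1,2\}$. We shall show that the first kind of factor is $O(j)$ and the second is $O(1)$.

The square root in (1) is not smooth at zero, and we deal with this first. By (13) and (14), the spectrum of each $Q'/D$ approaches a bounded subset of $\frac12\mathbb Z$. Take discs of radius $1/8$ about the points of this subset. Let $f(z)$ be the analytic extension of $|z|^{1/2}$ on the discs about nonzero points, and let $f=0$ on the disc about zero. We claim that, for large $j$, every volume operator in (16) can be replaced exactly by
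$$\sqrt D\,f(Q'/D)=\frac{\sqrt D}{2\pi i}\oint f(z)\,(z-Q'/D)^{-1}dz.\tag{17}$$

Each of them acts on states in which the vertex, together with its attached spins, has total spin $\ell\le1$. This is because at most two open spin $1/2$ indices are present, one from the trace in $T$ and one from the trace in $A$. Decompose these states into blocks with fixed $\ell$ and fixed edge spins $j_p'$, and apply (14) to a block, with $\mathcal Y=j_4'\otimes\ell$. The eigenvalues of $Q'/D$ tend to $-(4m+m')$, where $m$ and $m'$ are the magnetic numbers of $j_4'$ and $\ell$, each pair occurring once. Since $|m'|\le1$, this vanishes only for $m=m'=0$. So at most one eigenvalue of the block lies in the disc about zero.

The antiunitary reversal of all angular momenta preserves the block and changes the sign of $Q'$. Its spectrum is therefore symmetric, as is well known for the volume operator [15]. A single eigenvalue near zero must then be exactly zero, and the claim follows. From here on all volume operators mean (17), in which the resolvents are uniformly bounded on the whole of $\mathcal I$.

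Call an operator *regular* if it is a finite sum of contour integrals of products of polynomials, resolvents as in (17), and insertions or contractions of singlets. Regular operators are $O(1)$, and they remain regular when further spins are attached. Attaching $s$ to edge $1$, $2$ or $3$ changes $\vec L$ in the same way, and changes $\vec J_1/j$ and $\vec J_2/j$ only by $O(1/j)$. Comparing one factor at a time, and using the resolvent identity, we obtain for regular $O$
$$O^{(p)}-O^{(3)}=O(1/j),\qquad p=1,2.\tag{18}$$
By (17), $V/j$ is regular. It is enough to show that $K/j$ is regular too.

Express the trace in (12) through a second singlet $|0\rangle_u$. Then $A_{pq}=2\,{}_u\langle0|\,\Delta\,|0\rangle_u|0\rangle_t$, with $\Delta=M(t)-M(u)$, where the argument indicates the attached spin. Let $V'$ be the volume after the arc is added, that is, with $\bar t$ attached to $p$ and $t$ to $q$. The corresponding part of $K$ is
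$$K_{pq}=A_{pq}V-V'A_{pq}=2\,{}_u\langle0|\,\big([\Delta,V']+\Delta\,(V-V')\big)\,|0\rangle_u|0\rangle_t.\tag{19}$$

For the first term, observe that $[N^a,N^b]$ is $1/j$ times a vector expression polynomial in $\vec J_1/j$ and $\vec J_2/j$. For small spins $\vec S,\vec S'$, the commutator $[\vec N\cdot\vec S,\vec N\cdot\vec S']$ is then $1/j$ times a polynomial. The same holds for
$$[\vec N\cdot\vec L,\vec N\cdot\vec S]=\tfrac i2\epsilon_{abc}[N^a,N^c]S^b+[N^a,N^b]L^aS^b.$$
By (13), $[Q'/D,Q''/D]$ is $1/j$ times a polynomial for any two choices of attached spins. The corresponding resolvents satisfy
$$[R',R'']=R'R''\,[Q'/D,Q''/D]\,R''R'.$$
Hence $[\Delta,V']$ is $D/j$ times a regular operator.

For the second term, let $R$ and $R'$ be the resolvents belonging to $V$ and $V'$. Then $R-R'=R'\,(Q/D-Q'/D)\,R$, and $R$ commutes with the insertion of $|0\rangle_t$. By (13),
$$Q/D-Q'/D=-\vec N\cdot(\vec t+\vec{\bar t})+j^{-1}(\text{polynomial}),$$
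and $\vec t+\vec{\bar t}$ annihilates the singlet. So this term is also $D/j$ times a regular operator, and $K/j$ is regular.

These identities use only the commutation relations. They therefore remain valid when $s$, or the spins of an earlier arc, are attached. By (18), the factors in (16) with index $1$ or $2$ are $O(1)$, while the factor with index $4$ is $O(j)$. This proves (8) and completes the proof of the theorem.

The solutions differ in kind from those with a bounded number of arcs. If $\Lambda\ne0$ and a solution had a largest number of arcs at a vertex, its top component would have to be annihilated by $V$. By (7) this is impossible on allowed networks. Our states necessarily contain arbitrarily many arcs, a possibility raised in [5], and for small $\Lambda$ they are normalizable nonetheless.

We have thus obtained a spin foam theory with infinitely many degrees of freedom that needs no cutoff and solves the Lorentzian constraint with a cosmological constant. Its scope has limits. It covers the vertices described above and not arbitrary spins, the constants $j_0$ and $\Lambda_0$ have not been evaluated, and $P$ projects on part of the kernel of the non-symmetric operator rather than on all of it. It also factorizes over the vertices of the skeleton, so it does not answer Smolin's objection about long range correlations [16].

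The construction does bear on the suspicion, expressed in [9], that Thiemann's constraint has too many solutions. One might have hoped that a cosmological constant would eliminate the freely specifiable states of nonzero volume. By (11) with $Y=0$, every skeleton state on a given graph lies within $O(|\Lambda|)$ of an exact solution, whatever geometry it describes. At valence four this holds uniformly as the heavy spins, and with them the volume, tend to infinity. If such states are to be excluded, this must be done by the choice of physical inner product or by a change in the constraint.
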